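\documentclass[12pt,letterpaper]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\hh}{\hat h}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Recursive Utility beyond Subhomogeneity:\\ Necessary and Sufficient Conditions for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which certainty equivalents make recursive utility with a CES aggregator unique. The condition is that the certainty equivalent be monotone and constant-subadditive when utility is measured by some index whose relative curvature lies between one and the reciprocal of the elasticity of intertemporal substitution (EIS). It is necessary and sufficient for uniqueness at all discount factors when consumption is bounded on one side. If the index is comparable to the logarithm, we obtain uniqueness, an exact existence test and geometric attractivity for arbitrary unbounded consumption, without concavity, continuity, integrability or subhomogeneity. Such an index is also necessary for the attractivity estimate. For Kreps--Porteus preferences with a smooth Bernoulli utility, we give an explicit necessary and sufficient condition for uniqueness among utilities comparable to consumption, with no bound on consumption. Decreasing relative risk aversion can be compatible with uniqueness when the EIS is below one. With an EIS of one or more and a Bernoulli utility that is bounded above, it produces multiplicity in some finite-state economy.
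\end{abstract}

\section{Introduction}

A recursive preference is specified by a time aggregator and a certainty equivalent. These two objects define an equation for the utility process, and they describe a single preference only if the equation singles out one solution. It is therefore natural to ask which certainty equivalents can safely be combined with the CES aggregator used in applied work.

Montrucchio and Stanca~\cite{MS} give a sufficient condition that allows for unbounded consumption and non-expected utility. They require the certainty equivalent to be monotone, subhomogeneous, $\sigma$-order continuous and order concave. They also require consumption $C$ to be integrable and to satisfy a one-period growth bound and, when the EIS exceeds one, a second bound in the opposite direction. Then exactly one recursive utility lies in the cone $\K(C)$ of processes comparable to $C$, and it attracts that cone.

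This paper removes continuity, concavity, integrability and the second growth bound. It replaces the remaining growth bound by a necessary and sufficient one. Its main contribution is to replace subhomogeneity by a weaker condition that is necessary as well as sufficient.

Subhomogeneity says that the certainty equivalent does not amplify a uniform increase in the \emph{logarithm} of continuation utility. We allow the logarithm to be replaced by any index whose relative curvature lies between $1$ and $1/\mathrm{EIS}$. Theorem~\ref{th:suff} derives existence, uniqueness and attractivity from this condition. Theorems~\ref{th:nec} and~\ref{th:stab} are converses. If no such index exists, then some finite-state economy has two recursive utilities. If no index comparable to the logarithm exists, then the attractivity estimate fails. It also follows that monotonicity and subhomogeneity are exactly what is needed for uniqueness at \emph{every} EIS.

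For Kreps--Porteus preferences the index can be eliminated. Theorem~\ref{th:KP} shows that uniqueness in $\K(C)$ holds for all discount factors and all consumption processes if and only if the Bernoulli utility satisfies a two-point inequality and a tail condition. For example, let marginal utility be $x^{-10}+x^{-5}$, so that relative risk aversion falls from ten to five. The certainty equivalent is not subhomogeneous. Uniqueness holds in every economy if and only if $\mathrm{EIS}\le 1/2$.

Section~\ref{sec:prelim} sets out the framework and Section~\ref{sec:main} states the results. Section~\ref{sec:appl} contains applications, and Section~\ref{sec:conc} describes what remains open. Proofs are in Appendix~\ref{app}.

\paragraph{Related literature.}
Besides \cite{MS}, the closest work is that of Marinacci and Montrucchio~\cite{MM}. They obtain uniqueness by two routes: constant-subadditive certainty equivalents with Blackwell's contraction argument~\cite{Blackwell}, and subhomogeneous ones with Thompson's metric~\cite{Thompson}. These routes correspond to the two extreme indices in our condition, and our contraction lemma interpolates between their arguments. Thompson's metric also appears in \cite{MS}, for separable utilities in Markov models. Ja\'skiewicz and Nowak~\cite{JN} use subhomogeneity to treat bounded problems at any non-unit EIS. Werner~\cite{Werner} weakens existence conditions by transforming the aggregator and the certainty equivalent jointly. Thus the idea of changing the scale of utility is not new. What we add is the converse: uniqueness forces a suitable scale to exist.

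Borovi\v{c}ka and Stachurski~\cite{BS} and Stachurski, Wilms and Zhang~\cite{SWZ} give necessary and sufficient growth conditions for Epstein--Zin utility under compactness assumptions. Christensen~\cite{Ch} treats unbounded states under thin-tail conditions. These papers fix the form of the certainty equivalent and restrict the economy, whereas we characterize the certainty equivalents that work in all economies. Our existence test is of Collatz--Wielandt type; see \cite{AGN} for homogeneous maps. Bloise, Le Van and Vailakis~\cite{BLV} show that multiple recursive utilities are the only source of multiple values in recursive dynamic programs.

Our converses are in the spirit of Bessaga's converse to the contraction principle~\cite{Bessaga} and of the extremal norms of Rota and Strang~\cite{RS}. Their proofs borrow the idea of self-generation from Abreu, Pearce and Stacchetti~\cite{APS}.

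\section{Mathematical preliminaries}\label{sec:prelim}

\paragraph{Stochastic processes.}
Time is $t=0,1,\dots$, and a filtered probability space is given. We write $L_{++}$ for the adapted processes with values in $(0,\infty)$. Inequalities hold almost surely at all dates, and suprema of processes are essential suprema over states and dates. We write $X\ll 1$ if $\sup X<1$. Thompson's distance and the cone of $C\in L_{++}$ are
\[
d(X,Y)=\sup|\log X-\log Y|,\qquad \K(C)=\{X\in L_{++}:d(X,C)<\infty\}.
\]

\paragraph{Aggregators.}
For $\beta\in(0,1)$ and $r<1$, let
\[
W(x,y)=\big((1-\beta)x^r+\beta y^r\big)^{1/r},
\]
with $W(x,y)=x^{1-\beta}y^\beta$ when $r=0$. The EIS is $1/(1-r)$. Set
\[
\gamma_-=\min\{1,1-r\},\qquad \gamma_+=\max\{1,1-r\}.
\]

\begin{definition}
An \emph{index} is a $C^1$ function $h:(0,\infty)\to\mathbb R$ with $h'>0$. It is \emph{admissible} if $x^{\gamma_-}h'(x)$ is nonincreasing and $x^{\gamma_+}h'(x)$ is nondecreasing. It is \emph{regular} if it is admissible and $xh'(x)$ is bounded and bounded away from zero.
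\end{definition}

A $C^2$ index is admissible exactly when its relative curvature $-xh''/h'$ lies between $1$ and $1/\mathrm{EIS}$. The extreme cases are $\log x$, which is regular, and $x^r/r$. At $r=0$ the logarithm is the only admissible index, up to affine transformations.

\paragraph{Certainty equivalents.}
A certainty equivalent is a map $\M:\mathcal D\to L_{++}$, where $\mathcal D\subset L_{++}$.

\begin{definition}
$\M$ is \emph{$h$-subadditive} if, for all $X,Y\in\mathcal D$ and all constants $k\ge0$,
\[
h(X)\le h(Y)+k\quad\Longrightarrow\quad h(\M X)\le h(\M Y)+k.
\]
\end{definition}

The case $k=0$ is monotonicity. If $\mathcal D$ is a cone, $\log$-subadditivity means that $\M$ is monotone and \emph{subhomogeneous}, that is, $\M(\lambda X)\le\lambda\M X$ for $\lambda\ge1$. An $h$-subadditive map is nonexpansive for the distance $d_h(X,Y)=\sup|h(X)-h(Y)|$.

\paragraph{Recursive utility.}
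Given consumption $C\in L_{++}$, a recursive utility is a fixed point $U\in\mathcal D$ of
\[
\T X=W(C,\M X).
\]

\section{Existence and uniqueness}\label{sec:main}

\subsection{Sufficiency}

At unit EIS, \cite[Proposition 9]{MS} already gives an exact existence and uniqueness condition for subhomogeneous, order continuous certainty equivalents. We therefore begin with $r\neq0$.

\begin{theorem}\label{th:suff}
Let $r\ne0$ and $C\in L_{++}$, and let $\M$ be $h$-subadditive for an admissible index $h$.
\begin{enumerate}
\item[(i)] If $Ch'(C)$ is bounded, then $\T$ has at most one fixed point in $\K(C)$.
\end{enumerate}
Suppose now that $h$ is regular, so that (i) applies to every $C$, and that $\K(C)\subset\mathcal D$.
\begin{enumerate}
\item[(ii)] $\T$ has a fixed point $U\in\K(C)$ if and only if
\begin{equation}\label{eq:test}
\beta\Big(\frac{\M Z}{Z}\Big)^r\ll1\quad\text{for some }Z\in\K(C).
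\end{equation}
\item[(iii)] In that case $\T$ maps $\K(C)$ into itself, and for each $X\in\K(C)$ there is $\theta<1$ such that
\[
d(\T^nX,U)\le L\,\theta^n\,d(X,U)\quad(n\geq 0),\qquad L=\frac{\sup_x xh'(x)}{\inf_x xh'(x)}.
\]
\end{enumerate}
\end{theorem}

The uniqueness and attractivity results of \cite[Propositions 4, 6 and 12]{MS} follow by taking $h=\log$ and $Z=C$. Indeed, their hypotheses make $\M$ finite and strictly positive on $\K(C)$. Moreover, convergence in $d$ implies order convergence, and it implies convergence in any weighted $L^1$ space containing $C$.

Condition \eqref{eq:test} says that discounting must dominate the risk-adjusted growth of \emph{some} process comparable to consumption. Bounded transitory fluctuations are thus irrelevant for existence. For instance, if consumption alternates between two levels, the test with $Z=C$ fails when the levels are far apart, while the test with $Z=1$ always succeeds.

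\subsection{Necessity}

To state converses we must let the economy vary while attitudes toward uncertainty stay fixed. A \emph{rule} is a nondecreasing map $M:(0,\infty)^J\to(0,\infty)$, with $J$ finite, such that $M(x,\dots,x)=x$. No continuity is assumed. Fix a nonempty family $\fM$ of rules. It may consist of a single rule, or of the certainty equivalents of one decision maker for all finite lotteries.

An \emph{$\fM$-economy} is an infinite rooted tree in which each node carries a consumption level and a rule from $\fM$, and has one successor for each argument of its rule. Processes are functions of the nodes. The value of $\M X$ at a node is its rule applied to the values of $X$ at its successors. Under any probability that charges every node, this is a special case of Section~\ref{sec:prelim}. The economy is \emph{finite-state} if its nodes fall into finitely many types, where the type determines consumption, the rule and the types of the successors. Subadditivity of a rule is defined using the componentwise order.

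\begin{theorem}\label{th:nec}
For each $r<1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is an admissible index $h$ for which all rules in $\fM$ are $h$-subadditive.
\item[(b)] For every $\beta$, each $\fM$-economy with $C^r$ bounded has at most one recursive utility in $\K(C)$.
\item[(c)] For every $\beta$, each finite-state $\fM$-economy has at most one recursive utility in $\K(C)$.
\end{enumerate}
\end{theorem}

Boundedness of $C^r$ means that consumption is bounded above if $\mathrm{EIS}>1$, and bounded away from zero if $\mathrm{EIS}<1$. It is no restriction at unit EIS. For unrestricted consumption, the next result shows that regularity is exactly the hypothesis behind Theorem~\ref{th:suff}(iii).

\begin{theorem}\label{th:stab}
For each $r\neq0$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a regular index $h$ for which all rules in $\fM$ are $h$-subadditive.
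\item[(b)] There is a constant $L$ such that $d(\T^nX,U)\le L\,d(X,U)$ for every $\beta$, every $\fM$-economy, every recursive utility $U\in\K(C)$, every $X\in\K(C)$ and every $n\geq 0$.
\end{enumerate}
\end{theorem}

The band of admissible curvatures shrinks to a point as the EIS tends to one. This identifies the role of subhomogeneity.

\begin{corollary}\label{cor:sub}
Uniqueness in $\K(C)$ holds for all $r\ne0$, all $\beta$ and all $\fM$-economies if and only if every rule in $\fM$ is subhomogeneous. The same equivalence holds for the single value $r=0$.
\end{corollary}

\subsection{Kreps--Porteus preferences}

Let $\varphi:(0,\infty)\to\mathbb R$ be $C^2$ with $\varphi'>0$, and let $R(x)=-x\varphi''(x)/\varphi'(x)$ be its relative risk aversion. Consider the certainty equivalent of \cite{KP},
\[
\M_t(X)=\varphi^{-1}\big(\E_t\,\varphi(X_{t+1})\big),
\]
on the processes for which $\E_t|\varphi(X_{t+1})|$ is finite at all dates.

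Two conditions on $\varphi$ will be needed. The first is that, for all $0<x<y$ and with $\Delta=\varphi(y)-\varphi(x)$,
\begin{equation}\label{eq:pair}
\Big(1+\frac{\gamma_+-R(x)}{x\varphi'(x)}\,\Delta\Big)\Big(1+\frac{R(y)-\gamma_-}{y\varphi'(y)}\,\Delta\Big)\ge1 .
\end{equation}
For the second, let $r\neq0$ and define the increasing function $\psi(v)=\operatorname{sgn}(r)\varphi(v^{1/r})$. Put
\[
\alpha(v)=\frac{v\psi'(v)}{\psi(v)-\psi(0+)}\ \text{ if }\psi(0+)>-\infty,\qquad \alpha(v)=v\psi'(v)\ \text{ otherwise.}
\]
The tail condition is
\begin{equation}\label{eq:tail}
\limsup_{v\to\infty}\alpha(v)<\infty,\qquad \liminf_{v\to\infty}\ \min_{1\le\lambda\le2}\big[\alpha(\lambda v)-\alpha(v)\big]\ge0 .
\end{equation}
It holds whenever $\alpha$ has a finite limit at infinity.

\begin{theorem}\label{th:KP}
Say that uniqueness holds for a class of consumption processes if $\T$ has at most one fixed point in $\K(C)$ for every $\beta$, every filtered probability space and every $C$ in the class.
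\begin{enumerate}
\item[(i)] Uniqueness holds for the processes with $C^r$ bounded if and only if \eqref{eq:pair} holds. If \eqref{eq:pair} fails, uniqueness already fails in a finite-state economy.
\item[(ii)] For $r\neq0$, uniqueness holds for all processes if and only if both \eqref{eq:pair} and \eqref{eq:tail} hold.
\end{enumerate}
\end{theorem}

At unit EIS, \eqref{eq:pair} is equivalent to $R$ being nondecreasing, which is the sufficient condition for subhomogeneity in \cite{MM}. At any other EIS it leaves room for $R$ to fall. Condition \eqref{eq:tail} concerns very high utility when $\mathrm{EIS}>1$, and very low utility when $\mathrm{EIS}<1$.

\begin{remark}\label{rem:nonEU}
On event trees, the sufficiency statements in Theorem~\ref{th:KP} remain true if $\E_t$ is replaced by any monotone functional $\mathcal I_t$ with $\mathcal I_t(a+bu)=a+b\,\mathcal I_t(u)$ for $a\in\mathbb R$ and $b\ge0$. This covers multiple priors, $\alpha$-maxmin and rank-dependent preferences with Bernoulli utility $\varphi$. See the proof of Lemma~\ref{lem:F}.
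\end{remark}

\section{Applications to macroeconomics}\label{sec:appl}

\subsection{Decreasing relative risk aversion}

When $R$ is nonincreasing and not constant, the certainty equivalent is not subhomogeneous and \cite{MS} does not apply. Condition \eqref{eq:pair} then takes a simpler form.

\begin{corollary}\label{cor:DRRA}
Let $R$ be nonincreasing and $\varphi$ bounded above. Then \eqref{eq:pair} holds if and only if
\begin{equation}\label{eq:DRRA}
R(x)-\frac{x\varphi'(x)}{\varphi(\infty)-\varphi(x)}\le\max\{1,1/\mathrm{EIS}\}\quad\text{for all }x>0,
\end{equation}
and in that case $\M$ is $h$-subadditive for the admissible index $h=-\log(\varphi(\infty)-\varphi)$. If $\mathrm{EIS}\ge1$, \eqref{eq:DRRA} holds only when $R$ is constant.
\end{corollary}

Long-run risk models usually take both the EIS and risk aversion above one. In that region, letting $R$ decline, however slightly, to a limit above one creates multiplicity for some discount factor and some finite-state consumption process.

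As an example, let $\varphi'(x)=x^{-\rho_1}+x^{-\rho_2}$ with $\rho_1>\rho_2>1$, so that $R$ falls from $\rho_1$ to $\rho_2$. Put $a_i=\rho_i-1$ and $y=x^{a_1-a_2}$. The index of Corollary~\ref{cor:DRRA} satisfies
\[
xh'(x)=\frac{1+y}{1/a_1+y/a_2}\in[a_2,a_1].
\]
The left side of \eqref{eq:DRRA} is its curvature,
\[
1+(a_1-a_2)\Big(\frac{a_1y}{a_2+a_1y}-\frac{y}{1+y}\Big),
\]
which attains its maximum $1+(\sqrt{a_1}-\sqrt{a_2})^2$ at $y=\sqrt{a_2/a_1}$. Since $h$ is regular whenever it is admissible, uniqueness holds for all consumption processes if and only if
\begin{equation}\label{eq:threshold}
\big(\sqrt{\rho_1-1}-\sqrt{\rho_2-1}\big)^2\le\frac1{\mathrm{EIS}}-1 .
\end{equation}
For $(\rho_1,\rho_2)=(10,5)$ this reads $\mathrm{EIS}\le1/2$.

Suppose that \eqref{eq:threshold} holds, so that $r<0$, and that log consumption growth is i.i.d.\ $N(\mu,\sigma^2)$. Since $R\le\rho_1$, Pratt's comparison of certainty equivalents~\cite{Pratt} gives $\M C/C\ge\exp(\mu-a_1\sigma^2/2)$. By Theorem~\ref{th:suff}, a unique and globally attracting utility exists in $\K(C)$ whenever $\beta\exp\{r(\mu-a_1\sigma^2/2)\}<1$.

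\subsection{Risk-sensitive preferences}

Let $r<0$ and $\varphi(x)=-\exp(\kappa x^r)$ with $\kappa>0$. In terms of $V=U^r$, the recursion is
\[
V_t=(1-\beta)C_t^r+\frac\beta\kappa\log\E_t\,e^{\kappa V_{t+1}} .
\]
This is the risk-sensitive recursion of Hansen and Sargent~\cite{HS} with power period utility. The certainty equivalent is subadditive for the index $x^r/r$, so uniqueness holds when consumption is bounded away from zero. However, $\alpha(v)=\kappa v/(1-e^{-\kappa v})$ is unbounded, and \eqref{eq:tail} fails. The proof of Theorem~\ref{th:KP} gives, for \emph{every} $\beta$, a consumption process with two utilities in $\K(C)$. Hence the two parts of that theorem describe different classes of preferences.

\subsection{Rare disasters}

In the Epstein--Zin rare-disaster model of \cite{MS}, one has $r=9/19$ and
\[
\inf\frac{\M C}{C}=0,\qquad \sup\frac{\M C}{C}\simeq1.00146<1.00169\simeq\beta^{-1/r}.
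\]
Because the infimum is zero, \cite{MS} obtains uniqueness only among utilities whose ratio to consumption is a function of the current state. Theorem~\ref{th:suff}, with $h=\log$ and $Z=C$, shows that $\K(C)$ contains no other solution.

\section{Concluding remarks}\label{sec:conc}

Uniqueness of recursive utility is a joint restriction on attitudes toward uncertainty and on the EIS. It requires a scale in which the certainty equivalent does not amplify differences in continuation utility, and the EIS determines which scales are available.

Our characterizations have three limits. They concern all discount factors at once, and a preference that fails them may still have unique utilities at a given $\beta$. They concern the cone $\K(C)$, outside which multiplicity occurs even in deterministic economies~\cite{MS}. Finally, for a general certainty equivalent at a fixed non-unit EIS and with unrestricted consumption, we characterize the stability property of Theorem~\ref{th:stab} but not uniqueness alone. In that case an admissible index is necessary and a regular one is sufficient. Theorem~\ref{th:KP} closes this gap for Kreps--Porteus preferences only.

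\appendix
\section{Appendix}\label{app}

\subsection{A change of variables and a contraction lemma}

For $r\ne0$, put
\[
V=U^r,\qquad c=(1-\beta)C^r,\qquad N(V)=\big(\M(V^{1/r})\big)^r,\qquad \bS V=c+\beta N(V).
\]
The map $U\mapsto U^r$ sends $\K(C)$ onto $\K(c)$, conjugates $\T$ to $\bS$, and multiplies $d$ by $|r|$. Define
\[
\hh(v)=\operatorname{sgn}(r)\,h(v^{1/r}),\qquad g=1/\hh'.
\]
Then $\M$ is $h$-subadditive if and only if $N$ is $\hh$-subadditive; for $r<0$, exchange $X$ and $Y$ in the definition. With $v=x^r$ we have
\[
|r|\,\hh'(v)=x^{1-r}h'(x),\qquad |r|\,v\hh'(v)=xh'(x).
\]
Thus $h$ is admissible if and only if $g$ is nondecreasing and $g(v)/v$ is nonincreasing. This is the case $\varepsilon=0$ of the condition
\begin{equation}\label{eq:slack}
g(m)\le e^\varepsilon\max\{1,m/v\}^{1+\varepsilon}\,g(v)\qquad\text{for all }m,v>0.
\end{equation}

\begin{lemma}\label{lem:contr}
Let $N$ be $\hh$-subadditive and let $g$ satisfy \eqref{eq:slack} for some $\varepsilon\geq0$. If $\bS V\le Kc$ and $\bS V'\le Kc$, then
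\[
d_{\hh}(\bS V,\bS V')\le\theta\,d_{\hh}(V,V'),\qquad \theta=(e/\beta)^\varepsilon\max\{\beta,1-1/K\}^{1+\varepsilon}.
\]
If $\varepsilon=0$, then $\bS$ and the map $m\mapsto\beta m$ are nonexpansive for $d_{\hh}$.
\end{lemma}

\noindent\textbf{Proof.} Fix a date and a state. The derivative of $\hh(c+\beta m)$ with respect to $\hh(m)$ is $\beta g(m)/g(c+\beta m)$. If $m$ lies between $N(V)$ and $N(V')$, then $\beta m/(c+\beta m)\le1-1/K$. By \eqref{eq:slack}, the derivative is then at most
\[
\beta e^\varepsilon\max\{1,(1-1/K)/\beta\}^{1+\varepsilon}=\theta .
\]
If $\varepsilon=0$, it is at most one for all $m>0$ and $c\ge0$. Since $N$ is nonexpansive, the claims follow.\done

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{th:suff}}

(i) Two fixed points $V,V'\in\K(c)$ lie in $[c,Kc]$ for some $K$. Since $\hh'$ is nonincreasing and $v\hh'(v)$ is nondecreasing,
\[
|\hh(V)-\hh(V')|\le K\,c\,\hh'(c)\le K\,Ch'(C)/|r| .
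\]
So $d_{\hh}(V,V')$ is finite. Lemma~\ref{lem:contr}, with $\varepsilon=0$, shows that it is zero.

(ii) Let $j_-$ and $j_+$ be the infimum and the supremum of $v\hh'(v)$. Then $L=j_+/j_-$, $\hh$ maps onto $\mathbb R$, and $j_-d\le d_{\hh}\le j_+d$. In the new variables, \eqref{eq:test} says that $\beta N(Z)\le qZ$ for some $Z\in\K(c)$ and some $q\in(0,1)$. A fixed point $V\le Kc$ satisfies this with $Z=V$ and $q=1-1/K$.

Conversely, take such $Z$ and $q$. For $k>0$, put $Z_k=\hh^{-1}(\hh(Z)+k)$. Then $Z_k\in\K(c)$ and $Z_k\ge e^{k/j_+}Z$. Since $N$ and $m\mapsto\beta m$ are nonexpansive,
\[
\hh(\beta N(Z_k))\le\hh(\beta N(Z))+k\le\hh(qZ)+k\le\hh(Z_k)-j_-\log(1/q).
\]
Hence $\beta N(Z_k)\le q^{1/L}Z_k$ for every $k$. For large $k$ we also have $c\le(1-q^{1/L})Z_k$, and so $\bS Z_k\le Z_k$. By monotonicity, $\bS$ maps $[c,Z_k]$ into itself. This interval is complete for $d_{\hh}$, and $\bS$ is a contraction on it by Lemma~\ref{lem:contr}. Banach's theorem gives a fixed point.

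(iii) Let $V$ be the fixed point and $X\in\K(c)$. As $\bS$ is nonexpansive for $d_{\hh}$, we get $\bS X\in\K(c)$ and $d(\bS^nX,V)\le L\,d(X,V)$ for all $n$. Thus $V$ and all the iterates lie below $Kc$ for a single $K$. Lemma~\ref{lem:contr} gives $d_{\hh}(\bS^nX,V)\le\theta^nd_{\hh}(X,V)$ with $\theta<1$, and the estimate follows.\done

\subsubsection{Constructing an index from pairs of utilities}

This construction is used for both converses. Let $r\neq0$, and transform each rule in $\fM$ into a map $N$ as above. Each $N$ is nondecreasing and fixes constants.

A \emph{pair} is a couple $(v,v')$ with $0<v<v'$. We say that $(v,v')$ \emph{follows from} the pairs $(x_j,x_j')$, $j=1,\dots,J$, if for some rule $N$ with $J$ arguments and some $\lambda\in(0,1]$,
\begin{equation}\label{eq:step}
v>\lambda N(x),\qquad v'-v<\lambda\big(N(x')-N(x)\big).
\end{equation}
Given a nonempty set of pairs, called \emph{seeds}, let $\mathcal P$ consist of the seeds and of all pairs obtained from them in finitely many such steps. Define the gap function
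\[
G(v)=\sup\{v'-v:(v,v')\in\mathcal P\}.
\]

\begin{lemma}\label{lem:real}
Let $(v,v')\in\mathcal P$ not be a seed. For some $\beta\in(0,1)$ there are a finite tree, rules and numbers $c>0$ at its non-terminal nodes, and positive functions $V,V'$ on its nodes, with the following properties. The couple $(V,V')$ equals $(v,v')$ at the root and is a seed at each leaf. At every non-terminal node, $V=\bS V$ and $V'\le\bS V'$.
\end{lemma}

\noindent\textbf{Proof.} Fix a finite derivation of $(v,v')$. For each of its steps, let $n\ge1$ be the least integer with $\beta^n\le\lambda$, so that $\beta^n\ge\beta\lambda$. If $\beta$ is close to one, then in every step \eqref{eq:step} remains true with $\beta^n$ in place of $\lambda$.

Replace the step by a chain of $n$ nodes. The first $n-1$ are riskless, meaning that all successors of such a node are copies of the next node in the chain. The last has the rule $N$, and its successors carry the pairs $(x_j,x_j')$. Give all $n$ nodes the number $c>0$ defined by
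\[
c(1+\beta+\dots+\beta^{n-1})=v-\beta^nN(x).
\]
Starting from $x$, the recursion gives $v$ at the top of the chain. Starting from $x'$, it gives $v+\beta^n(N(x')-N(x))>v'$. Define $V$ and $V'$ by these two recursions, except that $V'$ is lowered to $v'$ at the top.\done

\begin{lemma}\label{lem:index}
For each small $\varepsilon>0$, let $G_\varepsilon$ be the gap function of some set of seeds. Suppose that $G_\varepsilon(1)/\varepsilon$ stays in a compact subset of $(0,\infty)$. Then, along a sequence $\varepsilon\downarrow0$, $G_\varepsilon/\varepsilon$ converges locally uniformly to a positive function $g$. This function is nondecreasing, $g(v)/v$ is nonincreasing, and all rules are $\hh$-subadditive for $\hh(v)=\int_1^v dw/g(w)$.
\end{lemma}

\noindent\textbf{Proof.} Use \eqref{eq:step} with constant vectors. If $(w,w')\in\mathcal P$, $\lambda\in(0,1]$ and $\lambda w<v$, then $\mathcal P$ contains every pair $(v,v')$ with $v'-v<\lambda(w'-w)$. This has two consequences. First,
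\begin{equation}\label{eq:G}
G_\varepsilon(v)\ge\min\{1,v/w\}\,G_\varepsilon(w)\qquad\text{for all }v,w>0,
\end{equation}
so $G_\varepsilon$ is finite and positive. Second, $\mathcal P$ contains every pair $(v,v')$ with $v'<v+G_\varepsilon(v)$. Now apply \eqref{eq:step} with $v=N(x)$ and let $\lambda\uparrow1$. We obtain
\begin{equation}\label{eq:NG}
x_j'<x_j+G_\varepsilon(x_j)\ \text{ for all }j\quad\Longrightarrow\quad N(x')\le N(x)+G_\varepsilon(N(x)).
\end{equation}
Here coordinates with $x_j'\le x_j$ are first raised slightly above $x_j$, using monotonicity.

By \eqref{eq:G}, $\log G_\varepsilon$ is $1$-Lipschitz as a function of $\log v$. The Arzel\`a--Ascoli theorem yields the limit $g$, which inherits \eqref{eq:G} and hence the two monotonicity properties.

Let $\hh(x')\le\hh(x)+k$. By monotonicity we may assume $x'\ge x$. Take a compact interval in $(0,\infty)$ containing all coordinates of $x$ and $x'$, and fix $\delta\in(0,1)$. For small $\varepsilon$ in the sequence, uniformly on this interval,
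\[
(1-\delta)\varepsilon\le\hh(v+G_\varepsilon(v))-\hh(v)\le(1+\delta)\varepsilon .
\]
Let $n\ge 1$ be the least integer with $k/n<(1-\delta)\varepsilon$. Define vectors $x^0,\dots,x^n$ by $\hh(x^i)=\hh(x)+\frac in(\hh(x')-\hh(x))$. Their coordinates, and the numbers $N(x^i)$, lie in the interval. Also $x^{i+1}_j<x^i_j+G_\varepsilon(x^i_j)$. Applying \eqref{eq:NG} $n$ times,
\[
\hh(N(x'))-\hh(N(x))\le n(1+\delta)\varepsilon\le(1+\delta)\Big(\frac{k}{1-\delta}+\varepsilon\Big).
\]
Let $\varepsilon\downarrow0$ and then $\delta\downarrow0$.\done

\subsubsection{Proof of Theorem~\ref{th:nec}}

Assume (a). If $r\ne0$ and $C^r$ is bounded, then $Ch'(C)$ is bounded, because $v\hh'(v)$ is nondecreasing. So (b) follows from Theorem~\ref{th:suff}(i). If $r=0$, then $d(\T X,\T Y)\le\beta\,d(X,Y)$, which gives (b). Clearly (b) implies (c).

Assume (c). We use Tarski's theorem~\cite{Tarski}: a nondecreasing self-map of a complete lattice has a fixed point. In a finite-state economy, regard $\bS$ as acting on vectors indexed by types. A large constant vector $\bar V$ satisfies $\bS\bar V\le\bar V$. Hence any vector with $V'\le\bS V'$ lies below a fixed point, namely one in $[V',\bar V]$. Each fixed point defines a recursive utility in $\K(C)$. So (c) implies that
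\begin{equation}\label{eq:comp}
V=\bS V\ \text{ and }\ V'\le\bS V'\quad\Longrightarrow\quad V'\le V\ \text{ at the root.}
\end{equation}

Let $r\ne0$, and take the single seed $(1,1+\varepsilon)$. We claim that $G_\varepsilon(1)=\varepsilon$. Otherwise some $(1,v')$ with $v'>1+\varepsilon$ belongs to $\mathcal P$. Take its tree from Lemma~\ref{lem:real} and identify every leaf with the root. This defines a finite-state economy whose types are the non-terminal nodes. The identification leaves $V$ unchanged at the leaves and raises $V'$ there from $1+\varepsilon$ to $v'$. So $V=\bS V$ and $V'\le\bS V'$ still hold, while $V'>V$ at the root. This contradicts \eqref{eq:comp}. Lemma~\ref{lem:index} now gives (a), with $h(x)=\operatorname{sgn}(r)\hh(x^r)$.

Let $r=0$. Put $V=\log U$, $c=(1-\beta)\log C$ and $N(y)=\log M(e^y)$. Again $\bS V=c+\beta N(V)$, and \eqref{eq:comp} holds. If (a) fails, there are a rule, a vector $y$ and $k>0$ with $N(y+k)>N(y)+k$. Choose $\beta<1$ with $\beta(N(y+k)-N(y))\ge k$. Take $J$ types, each with this rule and with successors of types $1,\dots,J$, and set $c_j=y_j-\beta N(y)$. Then $y=\bS y$ and $y+k\le\bS(y+k)$, contrary to \eqref{eq:comp}.\done

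\subsubsection{Proof of Theorem~\ref{th:stab}}

Theorem~\ref{th:suff}(iii) shows that (a) implies (b). Assume (b), with $L\ge1$. Take as seeds all pairs $(w,(1+\varepsilon)w)$ with $w>0$. We claim that
\begin{equation}\label{eq:Gbound}
\varepsilon v\le G_\varepsilon(v)\le\big((1+2\varepsilon)^L-1\big)v .
\end{equation}
The lower bound comes from the seeds, which also respect the upper bound.

Let $(v,v')\in\mathcal P$ not be a seed, and let $n$ be the depth of its tree from Lemma~\ref{lem:real}. Choose $\eta\in(0,1)$ with $(1-\eta)^n\ge1/2$. Continue the tree from each leaf by riskless nodes, at which $c=\eta V$ and $V$ grows by the factor $(1-\eta)/\beta$ per period. We obtain an $\fM$-economy in which $V$ is a fixed point and $V\in\K(c)$.

Put $X=(1+2\varepsilon)V$. At the former leaves, for $0\le i\le n$,
\[
\bS^iX=\big(1+2\varepsilon(1-\eta)^i\big)V\ge(1+\varepsilon)V=V' .
\]
By backward induction, $\bS^{n-i}X\ge V'$ at all nodes of depth $i$ in the finite tree. In particular $\bS^nX\ge v'$ at the root. Hence (b) gives $\log(v'/v)\le L\log(1+2\varepsilon)$, which proves \eqref{eq:Gbound}.

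Lemma~\ref{lem:index} now yields an admissible index with $v\le g(v)\le2Lv$. This index is regular.\done

\subsubsection{Proof of Corollary~\ref{cor:sub}}

The statement for $r=0$ is Theorem~\ref{th:nec}. For $r\neq0$, sufficiency is Theorem~\ref{th:suff}(i) with $h=\log$.

For necessity, Theorem~\ref{th:nec} gives an admissible index $h_r$ for each $r\ne0$. Normalize it by $h_r(1)=0$ and $h_r'(1)=1$. Admissibility gives $|\log(xh_r'(x))|\le|r|\,|\log x|$, so $h_r\to\log$ pointwise as $r\to0$. For any rule $M$, vector $x$ and $\lambda>1$,
\[
h_r(M(\lambda x))-h_r(M(x))\le\max_j\,[h_r(\lambda x_j)-h_r(x_j)].
\]
Letting $r\to0$ gives $M(\lambda x)\le\lambda M(x)$.\done

\subsubsection{Proof of Theorem~\ref{th:KP}(i)}

For an index $h$, define $F$ on the open interval $I=\varphi((0,\infty))$ by
\[
F(\varphi(x))=\varphi'(x)/h'(x).
\]

\begin{lemma}\label{lem:F}
If $F$ is concave, then the Kreps--Porteus certainty equivalent is $h$-subadditive. Conversely, if it is $h$-subadditive on all two-point lotteries, then $F$ is concave.
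\end{lemma}

\noindent\textbf{Proof.} Put $H=h\circ\varphi^{-1}$, so that $H'=1/F$. Let $F$ be concave and $k\geq0$. We first show that
\[
E_k=\{(u,w)\in I^2:H(w)\le H(u)+k\}
\]
is convex. Take $(u_i,w_i)\in E_k$ for $i=1,2$, and $\pi\in(0,1)$. Lowering $w$ preserves membership in $E_k$, so we may assume that $k_i=H(w_i)-H(u_i)\ge0$. For $s\in[0,1]$, let $z_i(s)=H^{-1}(H(u_i)+sk_i)$ and $z=\pi z_1+(1-\pi)z_2$. Then $z_i'=k_iF(z_i)\le kF(z_i)$, and concavity gives $z'\le kF(z)$. Thus $H(z(1))\le H(z(0))+k$, which proves convexity.

Let $u_0,w_0\in I$ satisfy $H(w_0)=H(u_0)+k$. The tangent to the boundary of $E_k$ at $(u_0,w_0)$ supports $E_k$. Therefore
\[
w-w_0\le\frac{F(w_0)}{F(u_0)}\,(u-u_0)\qquad\text{for all }(u,w)\in E_k .
\]
Suppose $h(X)\le h(Y)+k$. Apply this inequality with $u=\varphi(Y_{t+1})$, $w=\varphi(X_{t+1})$ and $u_0=\E_tu$, and take $\E_t$. We get $\E_tw\le w_0$, that is, $h(\M_tX)\le h(\M_tY)+k$. On the event $H(u_0)+k\ge\sup H$, where $w_0$ is undefined, this conclusion is automatic. The argument uses only that $\E_t$ is monotone and commutes with increasing affine maps known at date $t$. This justifies Remark~\ref{rem:nonEU}.

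Conversely, subadditivity on two-point lotteries gives, for small $k\ge0$,
\[
\sum_i\pi_iH^{-1}(H(u_i)+k)\le H^{-1}\Big(H\Big(\sum_i\pi_iu_i\Big)+k\Big),
\]
with equality at $k=0$. Differentiating at $k=0$ yields $\sum_i\pi_iF(u_i)\le F(\sum_i\pi_iu_i)$.\done

\begin{lemma}\label{lem:pair}
An admissible index with $F$ concave exists if and only if \eqref{eq:pair} holds.
\end{lemma}

\noindent\textbf{Proof.} For $u=\varphi(x)$, define the continuous functions
\[
A(u)=\frac{\gamma_+-R(x)}{x\varphi'(x)},\qquad B(u)=\frac{\gamma_--R(x)}{x\varphi'(x)} .
\]
They are the derivatives of $\log(x^{\gamma_\pm}\varphi'(x))$ with respect to $u$. Hence $h$ is admissible if and only if $\log F$ is locally absolutely continuous, with derivative between $B$ and $A$. For $u<w$ and $\Delta=w-u$, condition \eqref{eq:pair} reads
\begin{equation}\label{eq:AB}
(1+A(u)\Delta)(1-B(w)\Delta)\ge1 .
\end{equation}

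Suppose that $F$ is concave and $h$ is admissible. Let $\ell$ be the right derivative of $\log F$, so that $B\le\ell\le A$. Concavity gives
\begin{equation}\label{eq:support}
1+\ell(u)\Delta\ge F(w)/F(u),\qquad 1-\ell(w)\Delta\ge F(u)/F(w).
\end{equation}
These inequalities persist with $A(u)$ in place of $\ell(u)$ and $B(w)$ in place of $\ell(w)$. Multiplying them gives \eqref{eq:AB}.

Conversely, assume \eqref{eq:AB}. Its factors equal one at $w=u$ and never vanish, so both are positive. For $s\le u$, put
\[
\ell_s(u)=\frac{A(s)}{1+A(s)(u-s)},\qquad \ell(u)=\inf_{s\le u}\ell_s(u).
\]
By \eqref{eq:AB}, $\ell_s(u)\ge B(u)$. Since $\ell_u(u)=A(u)$, we have $B\le\ell\le A$. For $s\le u<w$, the numbers $1+\ell_s(u)\Delta$ and $1-\ell_s(w)\Delta$ are positive and their product is one. Use $\ell(w)\le\ell_s(w)$ and take the infimum over $s\le u$. This gives $(1+\ell(u)\Delta)(1-\ell(w)\Delta)\ge1$, with both factors positive. Equivalently,
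\[
\ell(w)\le\frac{\ell(u)}{1+\ell(u)(w-u)},\qquad \ell(u)\ge\frac{\ell(w)}{1-\ell(w)(w-u)} .
\]
In particular, $\ell$ is nonincreasing. Let $F=\exp\int\ell$. Integrating the first inequality in $w$ and the second in $u$ yields \eqref{eq:support}. So $F$ has a supporting line at each point and is concave. The corresponding index is admissible because $B\le\ell\le A$.\done

\medskip
Suppose that \eqref{eq:pair} holds. By the two lemmas, $\M$ is $h$-subadditive for an admissible $h$. Uniqueness for bounded $C^r$ follows as in the implication from (a) to (b) of Theorem~\ref{th:nec}, whose proof does not use the tree structure.

Suppose that \eqref{eq:pair} fails. Let $\fM$ consist of the Kreps--Porteus rules for all two-point lotteries with positive probabilities. By the two lemmas, (a) of Theorem~\ref{th:nec} fails. Hence, for some $\beta$, a finite-state economy has two recursive utilities in $\K(C)$.\done

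\subsubsection{Proof of Theorem~\ref{th:KP}(ii)}

By part (i), we may assume \eqref{eq:pair}. We must show that uniqueness is then equivalent to \eqref{eq:tail}.

We work with $N(V)_t=\psi^{-1}(\E_t\psi(V_{t+1}))$, to which Lemma~\ref{lem:F} applies with $\psi$ in place of $\varphi$. Let $(a,b)$ be the range of $\psi$. We regard functions of $v$ also as functions of $u=\psi(v)$. There is a positive nondecreasing $g$ such that $\xi=g/v$ is nonincreasing and $F=g\psi'$ is concave in $u$. Put
\[
f=v\psi'(v)=F/\xi,\qquad \Lambda=u-a\ \text{ if }a>-\infty,\qquad \Lambda=1\ \text{ otherwise.}
\]
Thus $\alpha=f/\Lambda$. Since $F$ is positive and concave, $F/\Lambda$ is nonincreasing. It follows that $\Lambda/\psi'=g\Lambda/F$ is nondecreasing, and that its ratio to $g$ is bounded on each interval $(0,v_1]$.

\paragraph{Step 1: a sufficient condition.}
Suppose there is a positive concave function $P$ on $(a,b)$ such that $p=P/\psi'$ has the following properties.
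\begin{enumerate}
\item[(P1)] The ratio $p/g$ is bounded on each interval $(0,v_1]$.
\item[(P2)] $\liminf_{v\to\infty}p(v)/v>0$.
\item[(P3)] For each $\varepsilon>0$ there is $v_1$ such that $p$ satisfies \eqref{eq:slack} for all $m,v\ge v_1$.
\end{enumerate}
We claim that uniqueness holds. Let $V,V'\in[c,Kc]$ be fixed points. Choose $\varepsilon>0$ so small that the modulus $\theta$ of Lemma~\ref{lem:contr}, computed for $3\varepsilon$, is below one. Take $v_1$ from (P3).

Let $\tilde p=p$ on $[v_1,\infty)$, and $\tilde p(v)=p(v_1)v/v_1$ for $v<v_1$. Then $\tilde p$ satisfies \eqref{eq:slack} for all $m,v>0$, and so does $g+\delta\tilde p$ for every $\delta>0$. Both $p/g$ and $\tilde p/g$ are bounded on $(0,v_1]$. Hence, for small $\delta$, the function $\bar g=g+\delta p$ is within a factor $e^{\varepsilon}$ of $g+\delta\tilde p$. It therefore satisfies \eqref{eq:slack} with $3\varepsilon$.

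Let $\bar h'=1/\bar g$. Since $\bar g\psi'=F+\delta P$ is concave in $u$, $N$ is $\bar h$-subadditive. By (P2) and the monotonicity of $\xi$, $v\bar h'(v)$ is bounded, so $d_{\bar h}(V,V')<\infty$. Lemma~\ref{lem:contr} gives $V=V'$.

\paragraph{Step 2: two cases in which uniqueness and \eqref{eq:tail} both hold.}
If $\xi(\infty)>0$, then $v/g$ is bounded, and Theorem~\ref{th:suff}(i) gives uniqueness. Also $\alpha=(F/\Lambda)/\xi$ has a finite limit, so \eqref{eq:tail} holds. From now on, let $\xi(\infty)=0$.

Suppose that $F$ is not nondecreasing. Then $dF/du\le-q<0$ on some interval $[u_1,b)$. Positivity of $F$ forces $b<\infty$ and $F\ge q(b-u)$ there. Let $\omega=-d\log\xi/d\log v$, which lies in $[0,1]$ almost everywhere. Differentiating $f=F/\xi$ gives
\[
\frac{df}{du}=\frac1\xi\frac{dF}{du}+\omega\quad\text{a.e.}
\]
On $[u_1,b)$, define $P_1(u)=f(u)+\int_u^b\omega\,du$. Its derivative $\xi^{-1}dF/du$ is negative and nonincreasing. So $P_1$ is positive, decreasing and concave. In particular, $f$ has a finite limit at $b$. Then so does $\alpha$, and \eqref{eq:tail} holds. Moreover,
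\[
0\le P_1-f\le b-u\le\xi f/q ,
\]
so $P_1/f\to1$ at $b$. Extend $P_1$ to the left of $u_1$ by its tangent line. Put $P=\min\{P_1,K_1\Lambda\}$, with $K_1$ so large that $P=P_1$ on $[u_1,b)$. Then $P$ is positive and concave. Property (P1) holds because $P\le K_1\Lambda$. Properties (P2) and (P3) hold because $p(v)/v=P/f\to1$. By Step 1, uniqueness holds.

\paragraph{Step 3: sufficiency in the remaining case.}
Now $F$ is nondecreasing and $\xi(\infty)=0$. So $f$ is nondecreasing and tends to infinity, and $b=\infty$. When $a$ is finite, we normalize $a=0$.

Suppose that $\alpha$ is bounded at infinity. Then $a$ is finite and $\alpha=f/\psi$. Since $f$ and $v/\alpha=\Lambda/\psi'$ are nondecreasing,
\begin{equation}\label{eq:alpha}
-\alpha\le\frac{d\log\alpha}{d\log v}\le1,\qquad\text{whence}\qquad \frac{\alpha(v)}{\alpha(\lambda v)}\le1+\alpha(v)\log\lambda\quad(\lambda\ge1).
\end{equation}
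Assume \eqref{eq:tail}, and take $P=\Lambda$, so that $p=v/\alpha$. Properties (P1) and (P2) hold. Fix $\delta\in(0,1)$. For large $v$ and all $\lambda\in[1,2]$,
\[
\alpha(\lambda v)\ge(1-\delta)\alpha(v).
\]
This follows from \eqref{eq:alpha} if $\alpha(v)\le\delta$, and from \eqref{eq:tail} if $\alpha(v)>\delta$. Iterating, for $m\ge v$ and $v$ large,
\[
\frac{p(m)}{p(v)}\le\frac mv\,(1-\delta)^{-1-\log_2(m/v)} .
\]
Since $p$ is nondecreasing and $\delta$ is arbitrary, (P3) holds. By Step 1, uniqueness holds.

\paragraph{Step 4: necessity in the remaining case.}
Consider a tree with one distinguished path. At date $t$ on this path, the economy stays on it with probability $\pi_t\in(0,1)$. Otherwise it enters a riskless branch on which $c=(1-\beta)z_t$ and $V=z_t$ forever. Suppose that $v_t,m_t,z_t,\pi_t$ satisfy
\begin{equation}\label{eq:spine}
\psi(m_t)=\pi_t\psi(v_{t+1})+(1-\pi_t)\psi(z_t),\qquad c_t=v_t-\beta m_t,\qquad \inf_t\frac{c_t}{v_t}>0 .
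\end{equation}
Then the values $v_t$ along the path define a fixed point in $\K(c)$. Suppose also that, for some $\varepsilon>0$ and all $t$,
\begin{equation}\label{eq:amp}
\pi_t\big[\psi((1+\varepsilon)v_{t+1})-\psi(v_{t+1})\big]\ge\psi(m_t+\varepsilon v_t/\beta)-\psi(m_t).
\end{equation}
Given $v_t'\in(v_t,(1+\varepsilon)v_t]$, the intermediate value theorem then yields $v_{t+1}'\in(v_{t+1},(1+\varepsilon)v_{t+1}]$ such that
\[
v_t'=c_t+\beta\psi^{-1}\big(\pi_t\psi(v_{t+1}')+(1-\pi_t)\psi(z_t)\big).
\]
Starting from $v_0'=(1+\varepsilon)v_0$, we obtain a second fixed point in $\K(c)$. It remains to arrange \eqref{eq:spine} and \eqref{eq:amp} when \eqref{eq:tail} fails. As $f$ is nondecreasing, we may use
\begin{equation}\label{eq:low}
\psi((1+\varepsilon)v)-\psi(v)\ge f(v)\log(1+\varepsilon).
\end{equation}

\emph{First, let $\alpha$ be unbounded at infinity.} Take any $\beta$, and set $\varepsilon=1$, $v_0=1$ and $m_t=v_t/(2\beta)$. Given $v_t$, the right side of \eqref{eq:amp} is a fixed number, and we choose $v_{t+1}>m_t$ as follows.

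If $a=-\infty$, take $\pi_t=1/2$ and $v_{t+1}$ so large that \eqref{eq:low} implies \eqref{eq:amp}. Then solve \eqref{eq:spine} for $z_t$.

If $a=0$, take $z_t=m_t/2$ and solve \eqref{eq:spine} for $\pi_t$. Then $\pi_t\ge(\psi(m_t)-\psi(z_t))/\psi(v_{t+1})$. By \eqref{eq:low}, the left side of \eqref{eq:amp} is at least $(\psi(m_t)-\psi(z_t))\,\alpha(v_{t+1})\log2$. Choose $v_{t+1}$ with $\alpha(v_{t+1})$ large enough.

\emph{Second, let $\alpha\le\bar\alpha$ on $[1,\infty)$, and let the second condition in \eqref{eq:tail} fail.} Passing to subsequences, we find $v_t\to\infty$ and $m_t=\lambda_tv_t<v_{t+1}$, with $\lambda_t\in[1,2]$, such that
\[
\lambda_t\to\lambda,\qquad \alpha(v_t)\to\alpha_1,\qquad \alpha(m_t)\to\alpha_2<\alpha_1 .
\]
Choose $\eta\in(0,1)$ with $\alpha_2<(1-\eta)\alpha_1$. Then choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:choice}
\alpha_1\log(1+\varepsilon)>\alpha_2\,s(1+s)^{1+\bar\alpha},\qquad\text{where } s=\frac{\varepsilon}{1-\eta}.
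\end{equation}
Set $\beta=(1-\eta)/\lambda$. Then $c_t/v_t\to\eta$, and $s_t=\varepsilon v_t/(\beta m_t)\to s$.

Choose $z_t$ with $\psi(z_t)=\psi(m_t)/(t+2)$, and solve \eqref{eq:spine} for $\pi_t$. Then $\pi_t\psi(v_{t+1})\ge\frac{t+1}{t+2}\psi(m_t)$. By \eqref{eq:low}, the left side of \eqref{eq:amp} is at least
\[
\tfrac{t+1}{t+2}\,\psi(m_t)\,\alpha(v_{t+1})\log(1+\varepsilon).
\]
By \eqref{eq:alpha}, $d\log f/d\log v\le1+\bar\alpha$ on $[1,\infty)$. So for large $t$ the right side of \eqref{eq:amp} is at most
\[
s_tf((1+s_t)m_t)\le\psi(m_t)\,\alpha(m_t)\,s_t(1+s_t)^{1+\bar\alpha}.
\]
In view of \eqref{eq:choice}, both \eqref{eq:spine} and \eqref{eq:amp} hold after finitely many initial terms are discarded.\done

\subsubsection{Proof of Corollary~\ref{cor:DRRA}}

If \eqref{eq:pair} holds, its first factor is positive, as noted in the proof of Lemma~\ref{lem:pair}. Letting $y\to\infty$ in that factor gives \eqref{eq:DRRA}.

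For the converse, take $h=-\log(\varphi(\infty)-\varphi)$. Then $F(u)=\varphi(\infty)-u$ is affine, and the relative curvature of $h$ is the left side of \eqref{eq:DRRA}. We show that this curvature is at least one. As a function of $u=\varphi(x)$, the quantity $x\varphi'(x)$ has derivative $1-R$, so it is convex. Its limit at $\varphi(\infty)$ therefore exists, and it is zero because $\varphi$ is bounded above. Convexity then gives
\[
0\ge x\varphi'(x)+(1-R(x))(\varphi(\infty)-\varphi(x)),
\]
as required. Hence \eqref{eq:DRRA} makes $h$ admissible, and Lemmas~\ref{lem:F} and~\ref{lem:pair} apply.

If $\mathrm{EIS}\ge1$, then \eqref{eq:DRRA} forces the curvature to equal one. In that case $\varphi(\infty)-\varphi$ is a power function, and $R$ is constant.\done

\begin{thebibliography}{99}

\bibitem{APS} D. Abreu, D. Pearce and E. Stacchetti, Toward a theory of discounted repeated games with imperfect monitoring, \emph{Econometrica} 58 (1990), 1041--1063.

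\bibitem{AGN} M. Akian, S. Gaubert and R. Nussbaum, A Collatz--Wielandt characterization of the spectral radius of order-preserving homogeneous maps on cones, arXiv:1112.5968.

\bibitem{Bessaga} C. Bessaga, On the converse of the Banach fixed-point principle, \emph{Colloquium Mathematicum} 7 (1959), 41--43.

\bibitem{Blackwell} D. Blackwell, Discounted dynamic programming, \emph{Annals of Mathematical Statistics} 36 (1965), 226--235.

\bibitem{BLV} G. Bloise, C. Le Van and Y. Vailakis, Do not blame Bellman: It is Koopmans' fault, \emph{Econometrica} 92 (2024), 111--140.

\bibitem{BS} J. Borovi\v{c}ka and J. Stachurski, Necessary and sufficient conditions for existence and uniqueness of recursive utilities, \emph{Journal of Finance} 75 (2020), 1457--1493.

\bibitem{Ch} T. M. Christensen, Existence and uniqueness of recursive utilities without boundedness, \emph{Journal of Economic Theory} 200 (2022), 105413.

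\bibitem{HS} L. P. Hansen and T. J. Sargent, Discounted linear exponential quadratic Gaussian control, \emph{IEEE Transactions on Automatic Control} 40 (1995), 968--971.

\bibitem{JN} A. Ja\'skiewicz and A. S. Nowak, On the Bellman equation in recursive stochastic dynamic programming with the CES aggregator, arXiv:2607.23475 (2026).

\bibitem{KP} D. M. Kreps and E. L. Porteus, Temporal resolution of uncertainty and dynamic choice theory, \emph{Econometrica} 46 (1978), 185--200.

\bibitem{MM} M. Marinacci and L. Montrucchio, Unique solutions for stochastic recursive utilities, \emph{Journal of Economic Theory} 145 (2010), 1776--1804.

\bibitem{MS} L. Montrucchio and L. Stanca, Uniqueness of recursive utility with unbounded consumption and non-expected utility, arXiv:2610.03157 (2026).

\bibitem{Pratt} J. W. Pratt, Risk aversion in the small and in the large, \emph{Econometrica} 32 (1964), 122--136.

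\bibitem{RS} G.-C. Rota and W. G. Strang, A note on the joint spectral radius, \emph{Indagationes Mathematicae} 22 (1960), 379--381.

\bibitem{SWZ} J. Stachurski, O. Wilms and J. Zhang, Unique solutions to power-transformed affine systems, arXiv:2212.00275.

\bibitem{Tarski} A. Tarski, A lattice-theoretical fixpoint theorem and its applications, \emph{Pacific Journal of Mathematics} 5 (1955), 285--309.

\bibitem{Thompson} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proceedings of the American Mathematical Society} 14 (1963), 438--443.

\bibitem{Werner} J. Werner, Ordinal representations and properties of recursive utilities, working paper, University of Minnesota (2024).

\end{thebibliography}

\end{document}
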